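\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Fujita's spectrum conjecture via jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Fujita's spectrum conjecture which uses neither the minimal model program nor any boundedness theorem for Fano varieties.
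\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

An ample divisor $H$ on a smooth complex projective variety $X$ gives a way to locate $K_X$ with respect to the cones of divisors: one moves from $K_X$ in the direction of $H$ and records when a given cone is reached. For the nef cone, the rationality theorem \cite[Theorem 3.5]{KM} shows that in fixed dimension the resulting numbers can accumulate only at $0$. For the pseudo-effective cone one obtains the pseudo-effective threshold
\[
\tau(X,H)=\inf\{t\geq 0 \mid K_X+tH \text{ is pseudo-effective}\}.
\]
Fujita \cite{Fuj92,Fuj96} conjectured that these thresholds are discrete in the same sense, and Di Cerbo \cite{DiC17} proved it.

\begin{theorem}\label{fujita}
Let $n\geq 1$ and $\epsilon>0$. As $X$ ranges over the smooth complex projective varieties of dimension $n$ and $H$ over the ample divisors on $X$, the threshold $\tau(X,H)$ takes only finitely many values in $[\epsilon,\infty)$.
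\end{theorem}

The earlier proofs known to us follow a route proposed by Fujita \cite{Fuj96}. A minimal model program \cite{BCHM} moves the problem to a singular variety of Fano type, and a boundedness theorem for such varieties finishes it. Di Cerbo uses Birkar's theorem \cite[Theorem 1.4]{Bir19} together with the ascending chain condition of \cite{DiC16}, which rests on \cite{HMX}. Han and Li \cite{HL} shortened the reduction and extended the result to big and nef divisors on $\epsilon$-lc pairs, again using Birkar's theorem. In both proofs the difficulty lies in that theorem, and so in the theory of complements.

We prove Theorem \ref{fujita} without any of these results. Our method does not give the extension in \cite{HL}. For a subvariety $X\subset\pp^N$, possibly singular, let $\tau(X)$ be the threshold of the hyperplane class on a resolution. We show that $\tau(X)$ is computed by a subvariety of bounded degree.

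\begin{theorem}\label{structure}
Let $N\geq 1$ and $\epsilon>0$. There is an integer $d$ such that every subvariety $X\subset \pp^N$ with $\tau(X)\geq\epsilon$ has a rational fibration whose general fibre $V$ satisfies $\deg V\leq d$ and $\tau(V)=\tau(X)$.
\end{theorem}

Subvarieties of bounded degree have finitely many thresholds, so Theorem \ref{fujita} follows quickly. The proof of Theorem \ref{structure} rests on one inequality for jets along a foliation, Lemma \ref{jets}, which is used twice. Its first use gives some fibration of bounded degree. We embed the base of this fibration in a Hilbert scheme and look at the threshold of the base. If it is large, the base is itself fibred in bounded degree, and we enlarge the fibres. If it is small, the second use of the inequality and weak positivity give $\tau(V)=\tau(X)$.

Several of the ideas have a history. Counting jets along a positive foliation is the method of Bogomolov--McQuillan \cite{BM} and Bost \cite{Bos}, adapted to movable classes by Campana and P\u{a}un \cite{CP}. Proposition \ref{leaves} is a quantitative form of their algebraicity criterion. Jet filtrations and slopes are also used in \cite{LZ} to bound the number of sections on Fano manifolds. Enlarging a fibration step by step is modelled on the proof that Fano manifolds are rationally connected \cite{Cam92,KMM}. Combining weak positivity with a uniform bound for singularities on the fibres goes back to Viehweg \cite{Vie}. The statements closest to Theorem \ref{structure} are in \cite{LTT} and \cite{HJ}, where covering families of bounded degree with the same threshold are derived from boundedness statements for Fano varieties. The reduction to an adjoint polarization at the very end is as in \cite{DiC17}.

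\section{Preliminaries}

We work over $\cc$. Subvarieties of $\pp^N$ are closed, irreducible and of positive dimension. A \emph{model} of $X\subset\pp^N$ is a smooth projective variety $Y$ with a birational morphism $Y\to X$. We write $L$ for the pull-back of the hyperplane class. Since $L$ is big,
\begin{equation}\label{tau}
\tau(Y,L)=\inf\{b/a \mid a\geq 1,\ b\geq 0,\ H^0(Y,aK_Y+bL)\neq 0\}.
\end{equation}
This number does not depend on the model, and we denote it by $\tau(X)$.

\begin{definition}
A \emph{fibration} of $X\subset\pp^N$ is a dominant rational map from $X$, possibly constant, whose general fibre is irreducible of positive dimension. We identify the fibres with their closures in $\pp^N$. The \emph{degree} of the fibration is the degree of a general fibre.
\end{definition}

Let $Y$ be smooth and projective. A class $\alpha\in N_1(Y)_\rr$ is \emph{movable} if it is non-negative on all effective divisors. By duality of closed cones, a divisor is pseudo-effective if and only if it is non-negative on all movable classes. A big divisor is positive on every non-zero movable class.

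Fix a movable class $\alpha$. For a torsion-free sheaf $\E$ put $\deg\E=c_1(\E)\cdot\alpha$ and $\mu(\E)=\deg\E/\rk\E$. Let $\mu_{\max}(\E)$ be the supremum of the slopes of its non-zero subsheaves, and $\mu_{\min}(\E)$ the infimum of the slopes of its non-zero torsion-free quotients. These numbers are not affected by subsets of codimension two. We have $\mu_{\max}(\E^*)=-\mu_{\min}(\E)$, and $\mu_{\min}(\E)\geq0$ if $\E$ is generically generated by global sections.

Besides resolution of singularities and Hilbert schemes, we use the following four standard theorems.

\begin{theorem}[\cite{CPe,GKP}; see {\cite[Section 2]{CP}}]\label{slopes}
A non-zero torsion-free sheaf $\E$ has a largest subsheaf of slope $\mu_{\max}(\E)$, which is saturated and semistable. Both $\mu_{\max}$ and $\mu_{\min}$ are additive on reflexive tensor products.
\end{theorem}

\begin{theorem}[Weak positivity]\label{weak}
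Let $f:Y\to Z$ be a surjective morphism of smooth projective varieties with connected fibres, and let $\Delta$ be an effective $\qq$-divisor on $Y$. If $(F,\Delta|_F)$ is klt and $K_F+\Delta|_F$ is big for a general fibre $F$, then $K_{Y/Z}+\Delta$ is pseudo-effective.
\end{theorem}

This comes from Campana's version \cite[Theorem 4.13]{Cam04} of Viehweg's theorem. The form above follows from \cite[Proposition 4.1]{Dru} applied to the foliation defined by $f$, whose canonical class is $K_{Y/Z}$ minus an effective divisor.

\begin{theorem}[Invariance of plurigenera, \cite{Siu,Pau}]\label{siu}
Let $\Y\to P$ be a smooth projective morphism onto a smooth connected variety, and let $L$ be a globally generated line bundle on $\Y$. For $a\geq1$ and $b\geq 0$, the number $h^0(F,aK_F+bL)$ is the same for all fibres $F$.
\end{theorem}

\begin{theorem}[\cite{Dem}]\label{demailly}
If $H$ is an ample divisor on a smooth projective variety $X$ of dimension $n$, then $2K_X+qH$ is very ample for $q=2+\binom{3n+1}{n}$.
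\end{theorem}

We also need some notation for bounded families. Fix $N$ and $d$. The subvarieties of $\pp^N$ of degree at most $d$ are parametrized by a subscheme of finite type of the Hilbert scheme. We write $V_p$ for the subvariety with Hilbert point $p$. By resolution, generic smoothness and Noetherian induction, this parameter space is a finite disjoint union of smooth irreducible locally closed subsets $P_i$ with the following property. There are a smooth projective morphism $\Y_i\to P_i$ and a morphism $\Y_i\to\pp^N$ which make the fibre over each $p\in P_i$ a model of $V_p$.

Let $I(V)_k$ be the space of forms of degree $k$ vanishing on $V$. Fix $k$ so large that $p\mapsto I(V_p)_k$ embeds each $P_i$ in a Grassmannian. Pl\"ucker coordinates then embed each $P_i$ in a fixed $\pp^M$. All these choices depend only on $N$ and $d$.

\begin{lemma}\label{bounded}
With this notation, put $m=2N+2$.
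\begin{enumerate}
\item The function $p\mapsto\tau(V_p)$ is constant on each $P_i$.
\item There is $\lambda_0>0$ such that $(F,D)$ is klt whenever $F$ is a fibre of some $\Y_i\to P_i$ and $0\leq D\sim_\qq\lambda(K_F+mL)$ with $0<\lambda\leq\lambda_0$.
\item For every $d_1$ there is $d_2$ with the following property. If $T\subset P_i$ is irreducible and locally closed, and $\overline T\subset \pp^M$ has degree at most $d_1$, then the closure of $\bigcup_{p\in T}V_p$ has degree at most $d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{tau} and Theorem \ref{siu}.

(2) Let $G$ be relatively very ample on $\Y_i$. The multiplicity of $D$ at any point is at most $D\cdot G^{\dim F-1}=\lambda(K_F+mL)\cdot G^{\dim F-1}$. For small $\lambda$ this is less than $1$ on all fibres, and then $(F,D)$ is klt by \cite[Proposition 9.5.13]{Laz}.

(3) Let $\mathcal V\subset\pp^M\times\pp^N$ be the closure of the universal family over $P_i$. The closure of the family over $T$ is an irreducible component of $\mathcal V\cap(\overline T\times\pp^N)$. By B\'ezout's theorem it has bounded degree in the Segre embedding. Hence its image in $\pp^N$ has bounded degree.
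\end{proof}

\section{Jets along a foliation}

A foliation on a smooth variety $Y$ is a saturated subsheaf of $T_Y$ closed under the Lie bracket. In this section we prove the basic inequality and its two consequences.

\begin{lemma}\label{jets}
Let $Y$ be a model of $X\subset\pp^N$ and let $\F$ be a foliation of rank $r\geq1$ on $Y$. For very general $y\in Y$, let $V_y\subset\pp^N$ be the Zariski closure of the image of the leaf through $y$. Let $k\geq1$ and $W=H^0(\pp^N,\oo(k))$. Then there are a torsion-free quotient $\E$ of $W\otimes\oo_Y$ with fibre $W/I(V_y)_k$ at very general $y$, and non-negative integers $e_0,e_1,\dots$ with sum $\rk\E$, such that:
\begin{enumerate}
\item $e_j\leq\binom{j+r-1}{r-1}$, and $e_j=0$ unless some element of $W$ vanishes to order exactly $j$ at $y$ along the leaf;
\item for every movable class $\alpha$,
\[
0\leq \deg\E\leq\sum_j e_j\bigl(kL\cdot\alpha-j\,\mu_{\min}(\F)\bigr).
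\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may work on the open set where $\F$ is a subbundle, since its complement has codimension at least two. Let $J^j$ be the bundle of $j$-jets of sections of $\oo(kL)$ along the leaves, with $J^{-1}=0$. There are exact sequences
\[
0\to\Sym^j\F^*\otimes\oo(kL)\to J^j\to J^{j-1}\to0 .
\]
Let $\E_j$ be the image of the Taylor map $W\otimes\oo\to J^j$. The surjection $\E_j\to\E_{j-1}$ has kernel
\[
\G_j\subset\Sym^j\F^*\otimes\oo(kL).
\]
Put $e_j=\rk\G_j$. The $\E_j$ are torsion-free of rank at most $\dim W$, so they stabilize to a sheaf $\E$.

At a very general point $y$ all the Taylor maps have their generic rank. The fibre of $\E_j$ at $y$ is then $W$ modulo the forms vanishing to order greater than $j$ along the leaf. A form vanishing to infinite order vanishes on $V_y$. This gives the description of $\E$, and also (1).

Since $\E$ is globally generated, $\deg\E\geq0$. Moreover $\deg \E=\sum_j\deg\G_j$. As $\Sym^j\F^*$ is a direct summand of $(\F^*)^{\otimes j}$, Theorem \ref{slopes} gives $\deg\G_j\leq e_j(kL\cdot\alpha-j\mu_{\min}(\F))$. This proves (2).
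\end{proof}

The lower bound for $\deg\E$ produces fibrations of bounded degree.

\begin{proposition}\label{leaves}
Let $0<\delta\leq1$. Every subvariety $X\subset\pp^N$ with $\tau(X)>\delta$ has a fibration of degree at most $2(2N/\delta)^N$.
\end{proposition}

\begin{proof}
Let $Y$ be a model of $X$. There is a movable class $\alpha$ with $(K_Y+\delta L)\cdot\alpha<0$, and we scale it so that $L\cdot\alpha=1$. Then
\[
\mu:=\mu_{\max}(T_Y)\geq\mu(T_Y)>\delta/N .
\]
Let $\F\subset T_Y$ be the largest subsheaf of slope $\mu$, and let $r$ be its rank. It is semistable, so $\mu_{\min}(\F)=\mu$. The Lie bracket induces an $\oo_Y$-linear map $\F\otimes\F\to T_Y/\F$. This map vanishes, because the quotients of the source have slope at least $2\mu$ and the subsheaves of the target have slope at most $\mu$. So $\F$ is a foliation.

Apply Lemma \ref{jets}. By (2) we have $\sum_j je_j\leq (k/\mu)\sum_j e_j$. Hence the indices $j\leq 2k/\mu$ account for at least half of $\sum_j e_j$, and (1) gives
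\[
\dim W/I(V_y)_k=\sum_j e_j\leq2\sum_{j\leq 2k/\mu}\binom{j+r-1}{r-1}=2\binom{\lfloor 2k/\mu\rfloor+r}{r}.
\]
For very general $y$ this holds for all $k$. The left side is the Hilbert function of $V_y$, and $\dim V_y\geq r$. Letting $k\to\infty$ we find
\[
\dim V_y=r,\qquad \deg V_y\leq 2(2/\mu)^r\leq2(2N/\delta)^N .
\]
Thus the very general leaf is algebraic, and the $V_y$ are the fibres of a fibration. Explicitly, take $k\geq\deg V_y$, so that $V_y$ is the zero set of $I(V_y)_k$. Then $\E$ defines a rational map $y\mapsto I(V_y)_k$ to a Grassmannian. It is constant along the leaves, and its fibre through a very general $y$ lies in $V_y$.
\end{proof}

The upper bound for $\deg\E$ controls how fast the fibres move in the Hilbert scheme.

\begin{proposition}\label{base}
Let $Y$ be a model of $X\subset\pp^N$. Let $f:Y\to Z$ be a surjective morphism onto a smooth projective variety which induces a fibration of $X$ of degree at most $d$, with fibres $V_z$. Assume that $z\mapsto I(V_z)_k$ extends to a morphism from $Z$ to a Grassmannian, and let $A$ be the pull-back of the Pl\"ucker class. Then, for $c=kd\binom{N+k}{k}$, the divisor
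\[
c\bigl(K_{Y/Z}+(2N+1)L\bigr)-f^*A
\]
is pseudo-effective.
\end{proposition}

\begin{proof}
Let $\F$ be the kernel of $T_Y\to f^*T_Z$. Fix a movable class $\alpha$ and put
\[
\beta=(K_{Y/Z}+2NL)\cdot\alpha .
\]
Since $T_Y/\F$ is a subsheaf of full rank of $f^*T_Z$, we have $\deg\F\geq-K_{Y/Z}\cdot\alpha$. Since $\Omega_{\pp^N}(2)$ is globally generated, $\Omega_Y(2L)$ is generically generated, and so $\mu_{\max}(T_Y)\leq 2L\cdot\alpha$. Therefore every subsheaf $\mathcal S\subset\F$ has degree at most $2NL\cdot\alpha$, and
\[
\deg\F-\deg\mathcal S\geq-\beta .
\]
Taking $\mathcal S=\F$ shows that $\beta\geq0$. Letting $\mathcal S$ vary then shows that $\mu_{\min}(\F)\geq-\beta$.

Apply Lemma \ref{jets} to $\F$. The sheaf $\E$ is the pull-back of the universal quotient bundle, because both are torsion-free quotients of $W\otimes\oo_Y$ and they agree generically. So $\deg\E=f^*A\cdot\alpha$. By B\'ezout's theorem, a form of degree $k$ which is not zero on $V_z$ vanishes to order at most $kd$ at a smooth point of $V_z$. So $e_j=0$ for $j>kd$, and
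\[
f^*A\cdot\alpha\leq\dim W\cdot(kL\cdot\alpha+kd\beta)\leq c\,(L\cdot\alpha+\beta).
\]
This holds for every movable class $\alpha$, which proves the proposition.
\end{proof}

\section{Fujita's spectrum conjecture}

We first prove the structure theorem, and then pass from subvarieties of projective space to polarized varieties.

\begin{proof}[Proof of Theorem \ref{structure}]
By Proposition \ref{leaves}, $X$ has a fibration whose degree is bounded in terms of $N$ and $\epsilon$. The dimension of the fibres can increase at most $N$ times, so it is enough to prove the following.

\smallskip
\noindent\emph{Claim. For every $d$ there is $d'=d'(N,\epsilon,d)$ with this property. Suppose that $\tau(X)\geq\epsilon$ and that $X$ has a fibration of degree at most $d$ with general fibre $V$. Then either $\tau(V)=\tau(X)$, or $X$ has a fibration of degree at most $d'$ whose fibres have dimension greater than $\dim V$.}
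\smallskip

Take $P_i$, $\Y_i$, $k$, $M$, $m$ and $\lambda_0$ as in Lemma \ref{bounded}, and $c$ as in Proposition \ref{base}. Fix a rational number $\lambda$ with $0<\lambda\leq\lambda_0$ and $\lambda m<\epsilon$, and put
\[
\delta=\frac{\lambda}{c(1+\lambda)} .
\]
These constants depend only on $N$, $\epsilon$ and $d$.

We may assume that $V\neq X$. The general fibres are parametrized by a smooth irreducible locally closed subset $Z^0$ of some $P_i$, and the morphism $\Y_i\times_{P_i}Z^0\to X$ is birational. Let $Z'$ be the closure of $Z^0$ in $\pp^M$. Choose smooth compactifications $Y$ of $\Y_i\times_{P_i}Z^0$ and $Z$ of $Z^0$ such that the natural maps extend to morphisms $Y\to X$, $Z\to Z'$ and $f:Y\to Z$. Then $Y$ is a model of $X$, and $Z$ is a model of $Z'$, whose hyperplane class we denote by $A$. A general fibre $F$ of $f$ is a fibre of $\Y_i\to P_i$. By Lemma \ref{bounded}(1), $\tau(F,L)=\tau(V)$ does not depend on the choice of $F$.

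\smallskip
\emph{Case 1: $\tau(Z')>\delta$.} By Proposition \ref{leaves}, $Z'$ has a fibration of degree at most $2(2M/\delta)^M$. Let $T$ be a general fibre. Composing with $X\dashrightarrow Z'$ gives a fibration of $X$ whose general fibre is the closure of $\bigcup_{p\in T\cap Z^0}V_p$. This has dimension $\dim V+\dim T>\dim V$. By Lemma \ref{bounded}(3), its degree is bounded in terms of $N$, $\epsilon$ and $d$.

\smallskip
\emph{Case 2: $\tau(Z')\leq\delta$.} Now $K_Z+\delta A$ is pseudo-effective. By Proposition \ref{base}, so is
\[
(1+\lambda)\Bigl(f^*K_Z+\delta c\bigl(K_{Y/Z}+(m-1)L\bigr)\Bigr)=f^*K_Z+\lambda\bigl(K_Y+(m-1)L\bigr).
\]
Adding the big divisor $\lambda L$, we find an effective $\qq$-divisor
\[
D\sim_\qq f^*K_Z+\lambda(K_Y+mL).
\]
On a general fibre $D|_F\sim_\qq\lambda(K_F+mL)$, so $(F,D|_F)$ is klt by Lemma \ref{bounded}(2).

Let $t>\max\{\tau(V),\lambda m\}$ be rational, and put $u=(1+\lambda)t-\lambda m>0$. Let $D'\sim_\qq uL$ be a small multiple of a general member of $|lL|$, with $l$ large. Since $L$ is base point free, $(F,(D+D')|_F)$ is still klt for general $F$. By construction
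\[
K_{Y/Z}+D+D'\sim_\qq(1+\lambda)(K_Y+tL).
\]
The restriction of this divisor to $F$ is big, because $t>\tau(V)$. By Theorem \ref{weak}, $K_Y+tL$ is pseudo-effective. Thus $\tau(X)\leq\max\{\tau(V),\lambda m\}$. As $\lambda m<\epsilon\leq\tau(X)$, we get $\tau(X)\leq\tau(V)$.

Conversely, a non-zero section of $aK_Y+bL$ restricts to a non-zero section of $aK_F+bL$ on a general fibre. So $\tau(V)\leq\tau(X)$ by \eqref{tau}, and the claim is proved.
\end{proof}

\begin{remark}
In Case 2, the divisor $D$ trades $f^*K_Z$ for a boundary which is klt on the general fibre, and weak positivity loses nothing on such a boundary. This is why we obtain the equality $\tau(V)=\tau(X)$ and not only an approximation.
\end{remark}

By Lemma \ref{bounded}(1), the subvarieties of $\pp^N$ of degree at most $d$ have finitely many thresholds. Theorem \ref{structure} therefore gives the following.

\begin{corollary}\label{finite}
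Let $N\geq1$ and $\epsilon>0$. As $X$ ranges over all subvarieties of $\pp^N$, the number $\tau(X)$ takes only finitely many values in $[\epsilon,\infty)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{fujita}]
By Theorem \ref{demailly}, $L=2K_X+qH$ is very ample, where $q$ depends only on $n$. After a general projection, $X$ is embedded in $\pp^{2n+1}$ with hyperplane class $L$. For $t\geq0$ we have
\[
K_X+tL=(1+2t)\bigl(K_X+\varphi(t)H\bigr),\qquad \varphi(t)=\frac{qt}{1+2t}.
\]
The function $\varphi$ is continuous and strictly increasing with $\varphi(0)=0$, and $\tau(X,L)$ is finite. Hence $\tau(X,H)=\varphi(\tau(X,L))$. If $\tau(X,H)\geq\epsilon$, then $\tau(X,L)\geq\epsilon/q$. By Corollary \ref{finite} there are finitely many possibilities for $\tau(X,L)$, and hence for $\tau(X,H)$.
\end{proof}

\end{document}
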